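\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\begin{document}
\title{Linear response subordination to irreversible events: exact bounds for off-equilibrium aging dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Simulations of an Ising model with plaquette interactions indicate that the linear response of an aging system is governed by rare irreversible events, or \emph{quakes} [Christiansen and Sibani, arXiv:0709.1085]. A precise form of this subordination is proved here for all finite Markov jump processes with detailed balance, at any temperature and age. For observables bounded by one, the part $V$ of the integrated response which violates the fluctuation-dissipation theorem obeys $|V|\le 5\sqrt{\Delta F/T}$, where $\Delta F$ is the free energy released during the observation. Neither the observation time nor any transition rate enters, and the square root is optimal. For logarithmic relaxation, the fluctuation-dissipation theorem is thereby guaranteed for $t-t_w\ll t_w$, whereas the inequality of Cugliandolo, Dean and Kurchan requires $t-t_w\ll t_w^{1/2}$. A second bound, suited to intermittent dissipation, is linear in the average number of quakes. The magnetic fluctuation distribution in a finite field is also treated, and for the plaquette model the response is bounded in terms of the heat released and of the dissipation per spin.\\
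{\bf pacs} 05.40.-a, 05.70.Ln, 61.43.Fs
\end{abstract}

\section{Introduction}
An aging system spends nearly all its time in reversible fluctuations, and yet its linear response departs from the fluctuation-dissipation theorem (FDT). Record dynamics attributes the off-equilibrium response to \emph{quakes}, irreversible events whose number grows with the logarithm of time~\cite{Sibani06a,Sibani07}. Christiansen and Sibani~\cite{CS} tested this subordination hypothesis on a plaquette Ising model. They found that large magnetization changes coincide with outbursts of heat, and that a field biases these changes while hardly affecting the energy decay. The hypothesis has since been widely applied~\cite{SB18,SBJ}, but its support has remained numerical and experimental.

Exact off-equilibrium response formulas are available~\cite{LCZ,BMW}, and the FDT has been derived for an isolated metastable state~\cite{Baez}. The closest general result linking response to dissipation is due to Cugliandolo, Dean and Kurchan~\cite{CDK}. For Langevin dynamics of $N$ degrees of freedom with free energy $F(s)$, they showed that the integrated FDT violation obeys
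\begin{equation}
|V(t,t_w)|\le K\int_{t_w}^t\bigl(-\dot F(s)/N\bigr)^{1/2}ds ,
\label{cdk}
\end{equation}
where $K$ contains the microscopic mobility. If $F$ decays logarithmically, the right-hand side is small only for $t-t_w\ll t_w^{1/2}$, and it diverges with age at fixed $t/t_w$. Recent bounds for jump processes in driven steady states~\cite{Gu} likewise contain a microscopic rate and a relaxation time. Such inequalities leave open the possibility that a minute dissipation, acting on very many fast fluctuations, builds up a large anomalous response. They therefore cannot establish subordination.

This possibility is excluded below for jump dynamics. The violation $V$ is written as a sum over jumps to which reversible jumps contribute nothing. It is then bounded by the dissipation alone (Theorem~\ref{main}), and by a quantity linear in the number of quakes (Theorem~\ref{quakes} and Corollary~\ref{count}). Examples show that both dependences are optimal. They also show how the hypothesis must be worded: it applies to the non-FDT part of the response, and entropy changes count along with heat. Finally, the dependence on system size is considered for the plaquette model (Theorem~\ref{plaq}).

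\section{Model and method}
The model of Ref.~\cite{CS} has $N$ spins $\sigma_i=\pm1$ on a periodic cubic lattice, with energy
\begin{equation}
E=-\sum_{{\cal P}_{ijkl}}\sigma_i\sigma_j\sigma_k\sigma_l ,
\label{hamilt}
\end{equation}
summed over elementary plaquettes. It starts from a uniformly random configuration and evolves by single spin flips at temperature $T=1/\beta$. At time $t_w$ the term $-HM$, with $M=\sum_i\sigma_i$, is added to the energy.

Only Theorem~\ref{plaq} uses these details. In general, let $X_s$ be a jump process on a finite set, with rates $k(x,y)$ and Gibbs distribution $\mu\propto e^{-\beta E}$. Detailed balance means that $c(x,y)=\mu(x)k(x,y)$ is symmetric. Write
\[
\nabla g(x,y)=g(y)-g(x),\qquad Lg(x)=\sum_y k(x,y)\nabla g(x,y),\qquad P_s=e^{sL}.
\]
The generator $L$ is self-adjoint for $(g,h)=\sum_x\mu(x) g(x)h(x)$. For a symmetric weight $m(x,y)$, set
\[
{\cal D}_m(g,h)=\tfrac12\sum_{x,y}c\,m\,\nabla g\,\nabla h ,
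\qquad\text{so that}\qquad {\cal D}_1(g,h)=-(g,Lh).
\]
The distribution at time $s$ is $\mu f_s$, where $f_s=P_sf_0$ and the normalized density $f_0>0$ is arbitrary. Brackets $\langle\cdot\rangle$ denote averages over zero-field trajectories, and $\|g\|_{p,s}=\langle|g(X_s)|^p\rangle^{1/p}$.

At $t_w$ the energy becomes $E-HB$, and an observable $A$ is measured at $t=t_w+\tau$. Both are normalized by $|A|,|B|\le1$. With $\epsilon=\beta H\ge0$, the perturbed rates $k_\epsilon$ make $c_\epsilon(x,y)=\mu(x)e^{\epsilon B(x)}k_\epsilon(x,y)$ symmetric. It is assumed throughout that
\begin{equation}
e^{-\epsilon}c\le c_\epsilon\le e^{\epsilon}c,\qquad
c_\epsilon=c\,[1+\epsilon w+o(\epsilon)]\quad(\epsilon\downarrow0),
\label{rates}
\end{equation}
whence $|w|\le1$. This holds for heat-bath, Metropolis and symmetric Arrhenius rates. For these, $c_\epsilon$ is proportional to the harmonic mean, the minimum and the geometric mean, respectively, of the weights $\mu e^{\epsilon B}$ at $x$ and $y$. It also holds for trap models, where $c_\epsilon=c$.

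Let $\chi(t,t_w)$ be the derivative of the average of $A(X_t)$ with respect to $H$ at $H=0^+$, and let $C(t,s)=\langle A(X_t)B(X_s)\rangle$. The non-FDT part of the response is
\begin{equation}
V(t,t_w)=T\chi(t,t_w)-\bigl[C(t,t)-C(t,t_w)\bigr].
\end{equation}
Let $F$ be the average energy minus $T$ times the Gibbs entropy. The entropy produced in zero field between times $a$ and $s$ is
\begin{equation}
\Sigma(a,s)=\frac{F(a)-F(s)}{T}=(f_a,\ln f_a)-(f_s,\ln f_s)=\int_a^s{\cal D}_1(f_r,\ln f_r)\,dr .
\end{equation}

The \emph{irreversibility} of a jump $x\to y$ at time $r$ is the net probability flow from $x$ to $y$ divided by the total flow in both directions,
\begin{equation}
\theta_r(x,y)=\frac{f_r(x)-f_r(y)}{f_r(x)+f_r(y)} .
\end{equation}
It is zero for an equilibrium-like fluctuation and approaches one for a one-way event. Symmetrizing in $x$ and $y$ gives
\begin{equation}
\sum_{x,y}c(x,y)f_r(x)\,m\,\theta_r\nabla g=-{\cal D}_m(g,f_r).
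\label{flux}
\end{equation}
The left-hand side is the average rate at which $m\theta_r\nabla g$ accumulates over the jumps. For $m=1$ and $g=E$, Eq.~\eqref{flux} says that the net heat flow is obtained by weighting each energy change with $\theta$. This weighting is an exact counterpart of separating the intermittent tail of the heat distribution from its symmetric center.

With sums running over the jumps of a trajectory in $(a,s]$, define
\begin{equation}
S(a,s)=\sum_{a<r\le s}\theta_r^2,\qquad
J_m[\phi;a,s]=\Bigl\langle\sum_{a<r\le s}m\,\theta_r\nabla\phi_r\Bigr\rangle,\qquad
\phi_r=P_{s-r}\phi .
\end{equation}
Here $\nabla\phi_r$ is the amount by which a jump changes the forecast of $\phi(X_s)$.

\begin{lemma}\label{tool}
One has $\langle S(a,s)\rangle\le\Sigma(a,s)/2$ and
\begin{gather}
J_m[\phi;a,s]=-\int_a^s{\cal D}_m(\phi_r,f_r)\,dr,\qquad J_1[\phi;a,s]=(s-a)(\phi,Lf_s),
\label{Jid}\\
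|J_m[\phi;a,s]|\le\|\phi\|_{2,s}\sqrt{\Sigma(a,s)/2}\qquad\text{if }|m|\le1 .
\label{tur}
\end{gather}
\end{lemma}
\begin{proof}
The growth rate of $\langle S\rangle$ is $\frac12\sum_{x,y}c\,|\nabla f_r|\,|\theta_r|$. Since $|\theta_r|=\tanh(\frac12|\nabla\ln f_r|)\le\frac12|\nabla\ln f_r|$, this is at most $\frac12{\cal D}_1(f_r,\ln f_r)$. Equation~\eqref{Jid} follows from Eq.~\eqref{flux} and $(\phi_r,Lf_r)=(\phi,Lf_s)$. Finally, $\phi_r(X_r)$ is a martingale ending at $\phi(X_s)$, so $\langle\sum(\nabla\phi_r)^2\rangle\le\|\phi\|_{2,s}^2$. The Cauchy--Schwarz inequality gives Eq.~\eqref{tur}.
\end{proof}

Lemma~\ref{tool} is known. For $m=1$ it is the transient thermodynamic uncertainty relation~\cite{Koyuk,Nishiyama}. For general $m$ it bounds the response to a change of barriers at fixed energies~\cite{Kwon,Aslyamov}; see Ref.~\cite{Vu} for the martingale formulation. A magnetic field also changes the energies, and the main task below is to control the resulting extra term.

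\section{Results}
A field acting as a probe should not produce irreversible behavior of its own. Let $\Pi(b)$ be the probability, in the field, that $B(X_t)-B(X_{t_w})=b$. A system in equilibrium at $t_w$ obeys $\Pi(b)=e^{\epsilon b}\Pi(-b)$~\cite{BK}. A modified relation for aging systems was obtained in Ref.~\cite{CPR} from a partial equilibration hypothesis. The following statement needs no such hypothesis. It shows that any bias beyond the Boltzmann factor requires dissipation which is already present without the field.

\begin{proposition}\label{probe}
For all $\epsilon\ge0$ and $t>t_w\ge0$,
\begin{equation}
\sum_b\bigl|\Pi(b)-e^{\epsilon b}\Pi(-b)\bigr|\le4e^{2\epsilon}\sqrt{\Sigma(t_w,t)} .
\label{finite}
\end{equation}
\end{proposition}
\begin{proof}
Shift time so that $t_w=0$, and put $\psi=\sqrt{f_0}$ and $\Sigma=\Sigma(0,\tau)$. With $L_\epsilon$ the perturbed generator, the kernel $G(x,y)=\mu(x)e^{\epsilon B(x)}e^{\tau L_\epsilon}(x,y)$ is symmetric. The joint law of $X_0$ and $X_\tau$ in the field is $G(x,y)e^{-\epsilon B(x)}f_0(x)$. By the Cauchy--Schwarz inequality, the left-hand side of Eq.~\eqref{finite} is thus at most
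\begin{equation}
e^\epsilon\sum_{x,y}G\,|\nabla f_0|\le e^\epsilon\sqrt{2I_\epsilon}\,\sqrt{4e^\epsilon},
\qquad I_\epsilon=\tfrac12\sum_{x,y}G\,(\nabla\psi)^2 .
\label{step}
\end{equation}
In the scalar product with weight $\mu e^{\epsilon B}$, the quantity $I_\epsilon$ is the quadratic form of $1-e^{-Z}$ at $\psi$, where $Z=-\tau L_\epsilon\ge0$. Minimizing eigenmode by eigenmode shows that the quadratic form of $Z/(1+Z)$ is
\[
K_\epsilon=\min_g\Bigl[\sum_x\mu e^{\epsilon B}(\psi-g)^2+\frac\tau2\sum_{x,y}c_\epsilon(\nabla g)^2\Bigr].
\]
Equation~\eqref{rates} gives $K_\epsilon\le e^\epsilon K_0$. Since $z/(1+z)\le1-e^{-z}\le2z/(1+z)$ for $z\ge0$, it follows that $I_\epsilon\le2e^\epsilon I_0$. The Cauchy--Schwarz and Jensen inequalities give
\[
(\psi,P_\tau\psi)^{1/2}\ge\bigl(P_{\tau/2}\psi,\sqrt{f_{\tau/2}}\bigr)
=\Bigl\langle\sqrt{f_{\tau/2}(X_{\tau/2})/f_0(X_0)}\Bigr\rangle\ge e^{-\Sigma/2}.
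\]
Hence $I_0\le1-e^{-\Sigma}\le\Sigma$. Insertion in Eq.~\eqref{step} completes the proof.
\end{proof}

Equation~\eqref{finite} cannot be differentiated with respect to the field. Linear response is instead reached through an identity.

\begin{lemma}\label{identity}
With $u_s=P_{t-s}A$,
\begin{equation}
V(t,t_w)=J_w[A;t_w,t]-\int_{t_w}^t(Bu_s,Lf_s)\,ds .
\label{V1}
\end{equation}
For $t_w>0$ this can be written as
\begin{equation}
V(t,t_w)=J_w[A;t_w,t]-2\int_{t_w}^tJ_1[Bu_s;s/2,s]\,\frac{ds}{s}.
\label{V2}
\end{equation}
\end{lemma}
\begin{proof}
Write the perturbed distribution as $\mu e^{\epsilon B}f^\epsilon_s$. The master equation reads
\[
\mu(x)e^{\epsilon B(x)}\partial_sf_s^\epsilon(x)=\sum_yc_\epsilon(x,y)\nabla f^\epsilon_s(x,y),
\qquad f^\epsilon_{t_w}=e^{-\epsilon B}f_{t_w}.
\]
The derivative $g_s=\partial_\epsilon f^\epsilon_s|_{0^+}$ therefore satisfies $g_{t_w}=-Bf_{t_w}$ and, for every $\phi$,
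\[
(\phi,\partial_sg_s)=(\phi,Lg_s)-(B\phi,Lf_s)-{\cal D}_w(\phi,f_s).
\]
Since $\partial_su_s=-Lu_s$,
\[
\frac{d}{ds}(u_s,g_s)=-(Bu_s,Lf_s)-{\cal D}_w(u_s,f_s).
\]
Now integrate, using $(u_{t_w},g_{t_w})=-C(t,t_w)$ and $T\chi=C(t,t)+(A,g_t)$. Both forms then follow from Eq.~\eqref{Jid}.
\end{proof}

Equation~\eqref{V2} is an exact subordination formula. Each jump enters with the factor $\theta$ which also selects the net heat flow, and time enters through $d\ln s$. The main result is that the accumulated effect is limited by the dissipation alone.

\begin{theorem}\label{main}
For any initial distribution and all $t>t_w\ge0$,
\begin{equation}
|V(t,t_w)|\le5\sqrt{\Sigma(t_w,t)} .
\label{mainbound}
\end{equation}
\end{theorem}
\begin{proof}
Shift time so that $t_w=0$ and $t=\tau$. Put
\[
\Sigma=\Sigma(0,\tau),\qquad D=\sqrt{\Sigma/2},\qquad D'=\sqrt{(\Sigma+\ln2)/2},
\]
and call $W$ the integral in Eq.~\eqref{V1}. Lemma~\ref{tool} gives $|V|\le D+|W|$ and
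\begin{equation}
|(\phi,Lf_s)|\le\frac Ds\,\|\phi\|_{2,s},\qquad 0<s\le\tau .
\label{forward}
\end{equation}
This is not integrable at $s=0$, and two more estimates are needed.

\emph{Step 1: forecasts vary slowly.} The claim is that
\begin{equation}
\|LP_{\tau-s}\phi\|_{1,s}\le\frac{D'}{\tau-s}\qquad\text{for }|\phi|\le1,\quad 0\le s<\tau .
\label{backward}
\end{equation}
Given a function $\eta$ with $|\eta|<1$, split the ensemble at time $s$ into $f^\pm_s=\frac12(1\pm\eta)f_s$, and let $f_r^\pm=P_{r-s}f_s^\pm$. The two parts have masses $p_\pm$, with $p_++p_-=1$, and produce the entropies
\[
\Sigma_\pm=(f_s^\pm,\ln f_s^\pm)-(f_\tau^\pm,\ln f_\tau^\pm).
\]
At each time, $\sum_\pm(f_r^\pm,\ln f_r^\pm)-(f_r,\ln f_r)$ is minus an averaged binary entropy, and so lies in $[-\ln2,0]$. Hence $\Sigma_++\Sigma_-\le\Sigma+\ln2$. Applying Lemma~\ref{tool} to $f^\pm/p_\pm$ on $(s,\tau]$ yields
\[
(\tau-s)\,|(\eta f_s,LP_{\tau-s}\phi)|=(\tau-s)\,|(\phi,Lf_\tau^+-Lf_\tau^-)|
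\le\sum_\pm\sqrt{p_\pm\Sigma_\pm/2}\le D' .
\]
The supremum over $\eta$ gives Eq.~\eqref{backward}.

\emph{Step 2: the net change of the distribution is small.} This step is the argument of Shiraishi and Saito~\cite{SS}. Jensen's inequality gives $\ln f_\tau\ge P_{\tau/2}\ln f_{\tau/2}$, whence $(f_0,\ln(f_0/f_\tau))\le\Sigma(0,\tau/2)\le\Sigma$. By Pinsker's inequality,
\begin{equation}
(1,|f_\tau-f_0|)\le\sqrt{2\Sigma}=2D .
\label{tv}
\end{equation}

\emph{Step 3: the case $\Sigma\le1/2$.} Write
\[
W=(Bu_0,f_\tau-f_0)+\int_0^\tau\bigl(B(u_s-u_0),Lf_s\bigr)\,ds .
\]
Since $u_0-u_s=\int_0^sLP_{\tau-s}(P_rA)\,dr$, Eq.~\eqref{backward} gives $\|u_s-u_0\|_{1,s}\le sD'/(\tau-s)$. Because $|u_s-u_0|\le2$, it follows that $\|u_s-u_0\|^2_{2,s}\le2sD'/(\tau-s)$. Equations~\eqref{forward} and~\eqref{tv} now give
\[
|W|\le2D+D\sqrt{2D'}\int_0^\tau\frac{ds}{\sqrt{s(\tau-s)}}=D\bigl(2+\pi\sqrt{2D'}\bigr).
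\]
Here $D'<0.78$, so $|V|\le7D$.

\emph{Step 4: the case $\Sigma>1/2$.} On $[0,\tau/2]$ use
\[
(Bu_s,Lf_s)=\frac{d}{ds}(Bu_s,f_s)+(Bf_s,Lu_s),
\]
together with $|(Bu_s,f_s)|\le1$ and Eq.~\eqref{backward}. On $[\tau/2,\tau]$ use Eq.~\eqref{forward}. The result is $|W|\le2+(D'+D)\ln2$. Here $2<4D$ and $D'<1.55D$, so again $|V|\le7D$.

In both cases $|V|\le7\sqrt{\Sigma/2}\le5\sqrt\Sigma$.
\end{proof}

In a regime where $\Sigma(t_w,t)\le\gamma\ln(t/t_w)$, Theorem~\ref{main} gives $|V|\le5\sqrt{\gamma\ln(t/t_w)}$. At fixed $\gamma$ the FDT thus holds whenever $t-t_w\ll t_w$, and at fixed $t/t_w$ the bound does not grow with age. Since $A$ can be any bounded function, e.g. of the magnetization, the theorem covers the response of entire distributions as well as averages.

When dissipation is concentrated in rare events, an average of $S$ overestimates its effect. The appropriate measure is
\begin{equation}
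q(a,s)=\bigl\langle\sqrt{S(a,s)}\bigr\rangle\le\sqrt{\Sigma(a,s)/2}.
\end{equation}
If $S$ is of order one with a small probability $p$ and vanishes otherwise, then $q$ is of order $p$, while $\sqrt\Sigma$ is at least of order $\sqrt p$.

\begin{theorem}\label{quakes}
For all $t>t_w>0$,
\begin{equation}
|V(t,t_w)|\le2\sqrt2\,\Bigl[q(t_w,t)+2\int_{t_w}^tq(s/2,s)\,\frac{ds}s\Bigr].
\label{qbound}
\end{equation}
\end{theorem}
\begin{proof}
By Eq.~\eqref{V2}, it suffices to show that $|J_m[\phi;a,s]|\le2\sqrt2\,q(a,s)$ for $|m|,|\phi|\le1$. The argument is the standard proof of Fefferman's martingale inequality~\cite{Garsia}. Number the jumps in $(a,s]$ by $l=1,2,\ldots$, and let $\theta_l$ and $d_l$ be their values of $\theta_r$ and $\nabla\phi_r$. Put $R_0=0$ and $R_l=(\theta_1^2+\dots+\theta_l^2)^{1/2}$. Omitting terms with $R_l=0$,
\[
|J_m|^2\le\Bigl\langle\sum_l\theta_l^2/R_l\Bigr\rangle\Bigl\langle\sum_lR_ld_l^2\Bigr\rangle .
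\]
Since $\theta_l^2/R_l\le2(R_l-R_{l-1})$, the first factor is at most $2q$. For the second, write
\[
\sum_lR_ld_l^2=\sum_l(R_l-R_{l-1})\sum_{l'\ge l}d_{l'}^2 .
\]
Condition on the trajectory up to and including jump $l$, and let $z\in[-1,1]$ be the value of the martingale $\phi_r(X_r)$ just after that jump. Then $d_l^2\le(1+|z|)^2$, and the conditional average of $\sum_{l'>l}d_{l'}^2$ is at most $1-z^2$. These two bounds add up to $2+2|z|\le4$. The second factor is therefore at most $4q$.
\end{proof}

Suppose now that some rule marks disjoint groups of jumps as quakes, each group having $\sum\theta^2\le\kappa^2$. This is automatic if a quake comprises at most $\kappa^2$ jumps. The rule is otherwise arbitrary, and may for instance be based on the steps of the best-so-far energy~\cite{CS}. Let $n_I(a,s)$ be the average number of quakes with a jump in $(a,s]$. Let $q_0(a,s)$ be the value of $q$ with the marked jumps left out, i.e. the irreversibility which the rule misses.

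\begin{corollary}\label{count}
Equation~\eqref{qbound} holds with $q$ replaced by $q_0+\kappa n_I$. In particular, if $n_I(a,s)\le\alpha\ln(s/a)$ and $q_0(a,s)\le\delta$ on the intervals appearing there, then
\begin{equation}
|V(t,t_w)|\le7\kappa\alpha\ln(t/t_w)+3\delta\,[1+2\ln(t/t_w)] .
\end{equation}
\end{corollary}
\begin{proof}
Subadditivity of the square root gives $q\le q_0+\kappa n_I$. Moreover, $2\sqrt2\,(1+2\ln2)<7$.
\end{proof}

Record dynamics treats the motion between quakes as reversible, which corresponds to $\delta=0$. The non-FDT response is then at most $7\kappa$ per expected quake. Neither independence of the quakes nor Poisson statistics is required.

A single spin shows what cannot be improved. Let it have heat-bath dynamics of unit rate, equilibrium average $m_e$, and average $m_w$ at time $t_w$. For $A=B=\sigma$, one has $T\chi=(1-m_e^2)(1-e^{-\tau})$ and $1-C(t,t_w)=(1-m_em_w)(1-e^{-\tau})$, so that
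\begin{equation}
V=m_e(m_w-m_e)(1-e^{-\tau}).
\label{two}
\end{equation}
For $\tau\to\infty$ and $m_w\to m_e$, the entropy produced is $\Sigma\simeq(m_w-m_e)^2/[2(1-m_e^2)]$. At $m_e^2=1/2$ this gives $|V|/\sqrt\Sigma\to1/\sqrt2$. The best constant in Eq.~\eqref{mainbound} therefore lies between $1/\sqrt2$ and $5$. For $m_e\to1$ the spin makes at most one, fully irreversible, flip. Then $|V|$ is exactly twice the probability of this quake, so the linear dependence in Corollary~\ref{count} is optimal.

The square root is also needed at large $\Sigma$. Take $n$ independent such spins with $m_w\ne m_e$, and a perturbation which only lowers barriers, $B=0$ and $c_\epsilon=e^\epsilon c$. Let $A$ be the sign of $M-M_*$, where $M_*$ is the average of $M$ at the measuring time. Then $V=\tau\,\partial_t\langle A\rangle$, which is of order $\sqrt n$ by Stirling's formula, while $\Sigma\propto n$.

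Two stronger readings of the subordination hypothesis fail in general. At $m_w=m_e$ the spin responds although nothing is dissipated, so the FDT part must be subtracted. At $m_e=0$, with $A=B=(1+\sigma)/2$, one finds $V=m_w(1-e^{-\tau})/4$ although no heat is exchanged. Free energy can therefore not be replaced by heat in Eq.~\eqref{mainbound}.

More can be said for the plaquette model, with any of the three spin-flip rules listed after Eq.~\eqref{rates}. Let $\chi_M$ be the response of $M/N$ to a uniform field, and let
\[
V_M(t,t_w)=T\chi_M(t,t_w)-1+\langle\sigma_i(t)\sigma_i(t_w)\rangle .
\]
Let $Q(t)$ be the average heat released since the quench. To describe the size dependence, let $b_j$ be the part of $\langle\sum(\nabla\phi_r)^2\rangle$ due to flips of spin $j$. Define the \emph{influence volume} $v$ as the supremum of $(\sum_j\sqrt{b_j})^2$ over the functions $\phi$ and intervals appearing in Eq.~\eqref{V2}, for $A=B=\sigma_i$. Since $\sum_jb_j\le1$, one has $v\le n$ if only $n$ spins affect the forecasts.

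\begin{theorem}\label{plaq}
In the plaquette model, $V_M$ equals $V$ for $A=B=\sigma_i$, and thus obeys Eqs.~\eqref{mainbound} and~\eqref{qbound}. Moreover, for all $N$, $T>0$, $\lambda>1$ and $t>t_w>0$,
\begin{gather}
\int_0^tV_M(\lambda s,s)^2\,\frac{ds}s\le25\ln\lambda\;\frac{Q(\lambda t)}T ,
\label{heat}\\
|V_M(t,t_w)|\le\sqrt{\frac v{2N}}\,\Bigl[\sqrt{\Sigma(t_w,t)}+2\sqrt{\ln2\,\ln(t/t_w)\,\Sigma(t_w/2,t)}\Bigr].
\label{intensive}
\end{gather}
\end{theorem}
\begin{proof}
A field on spin $j$ changes only the flip rate of $j$, and changes it as a uniform field does. The response of $\sigma_i$ to a uniform field is thus the sum of its responses to fields on single spins. For $j\ne i$, choose a lattice plane containing $i$ but not $j$, and reverse all its spins. (The analogous symmetry in two dimensions is used in Ref.~\cite{Jack}.) Every plaquette has an even number of corners in the plane. The reversal therefore preserves the initial distribution and the dynamics with a field on $j$, while changing the sign of $\sigma_i$. Only $j=i$ contributes, and translation invariance gives the first claim.

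For $\lambda>1$, each instant belongs to $(s,\lambda s]$ for a range of $s$ of logarithmic length $\ln\lambda$. Hence
\begin{equation}
\int_a^{a'}\Sigma(s,\lambda s)\,\frac{ds}s\le\ln\lambda\;\Sigma(a,\lambda a').
\label{fubini}
\end{equation}
The random initial state has maximal entropy, so $\Sigma(0,\lambda t)\le Q(\lambda t)/T$. Together with Theorem~\ref{main}, this proves Eq.~\eqref{heat}.

By translation invariance and Lemma~\ref{tool}, the flips of any one spin contribute at most $\Sigma(a,s)/(2N)$ to $\langle S(a,s)\rangle$. The Cauchy--Schwarz inequality, applied spin by spin, gives
\[
|J_m[\phi;a,s]|\le\sum_j\sqrt{b_j\,\Sigma(a,s)/(2N)}\le\sqrt{v\,\Sigma(a,s)/(2N)} .
\]
Insert this in Eq.~\eqref{V2}. The Cauchy--Schwarz inequality for the measure $ds/s$, followed by Eq.~\eqref{fubini} with $\lambda=2$, yields Eq.~\eqref{intensive}.
\end{proof}

Equation~\eqref{heat} contains only measurable quantities: the heat given off after the quench limits the FDT violations accumulated over all decades of time. Equations~\eqref{mainbound}, \eqref{qbound} and~\eqref{heat} involve the dissipation of the whole system. They are most informative for a mesoscopic sample or, if a system consists of independent domains, for each domain separately. Equation~\eqref{intensive} involves the dissipation per spin, as Eq.~\eqref{cdk} does, but the influence volume takes the place of the observation time. It is the stronger of the two types of bound when $v$ is small compared with $t-t_w$ in microscopic units, as expected for activated dynamics.

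\section{Summary and conclusions}
Subordination of linear response to irreversible events has been derived from detailed balance. The non-FDT response is an exact sum over jumps weighted by their irreversibility. It never exceeds $5\sqrt{\Delta F/T}$, however long the observation and however many reversible fluctuations it contains. For intermittent dynamics it is bounded linearly by the number of quakes, up to the irreversibility left between them. What was observed numerically for one model in Ref.~\cite{CS} thus holds, in this form, for every finite energy landscape.

Three questions specific to the plaquette model are not settled here: whether its quakes follow a log-Poisson law, how small $q_0$ is when quakes are identified from energy records, and how $v$ grows with age. None of the theorems assumes an answer to them.

\end{document}
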